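\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda_\alpha}
\newcommand{\LL}{\mathcal{L}}

\title{A short proof of the existence of Fisher-KPP fronts guided by the environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the theorem of Berestycki and Chapuisat on traveling fronts of
$$
\partial_t u-\Delta u=f(u)-\alpha g(y)u,\qquad x=(x_1,y)\in\R^N,
$$
where $f$ is of Fisher-KPP type and $g$ tends to $+\infty$ at infinity. It states that fronts exist exactly when $\alpha$ is below a threshold $\alpha_0$ and the speed is at least some $c_*>0$. We give a short proof under the original hypotheses. A single construction on a half-space produces the limiting state and decreasing fronts of all speeds $c\geq c_*$, the critical one included. A Riccati inequality excludes the other speeds. Neither the sliding method nor an approximation of the speed is needed.
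\end{abstract}

\section{Introduction}

Our subject is the reaction-diffusion equation
\begin{equation}\label{EP}
\partial_t u-\Delta u=f(u)-\alpha g(y)u,\qquad x=(x_1,y)\in\R\times\R^{N-1},
\end{equation}
with $N\geq2$ and $\alpha>0$. Berestycki and Chapuisat \cite{BC} proposed it as a model for a population structured by position and by a phenotypic trait. The term $\alpha g(y)u$ penalizes departures from the best trait $y=0$. Their main theorem says for which $\alpha$, and at which speeds, the population can invade as a traveling front. We give a simpler proof of this theorem.

The proof in \cite{BC} adapts the scheme of Berestycki and Nirenberg \cite{BN}. The limiting state is constructed first, and exponential decay estimates are used to prove its uniqueness. The equation is then solved in slabs, where the sliding method gives uniqueness and monotonicity. In each slab a speed is selected by a normalization, and it is bounded with the help of a perturbed eigenvalue problem. The limit is the slowest front. Faster fronts come from a second family of slab problems, and slower ones are excluded by sliding an oscillating sub-solution. Alfaro, Coville and Raoul \cite{ACR} treat a non-local version of the model by degree theory, also with separate constructions for the slowest front and the faster ones. Another common route to KPP fronts uses a difference of two exponentials as a sub-solution (see for instance \cite{DD}). It asks for more than $C^1$ regularity of $f$ at $0$, and the critical speed needs its own argument.

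Here we use only the principal eigenfunction $\varphi(y)$ of the linearized transverse operator. For every admissible speed $c$ and every small $\ep>0$, the functions
$$
\ep\varphi(y)\qquad\text{and}\qquad \ep e^{-cx_1/2}\varphi(y)
$$
are a sub-solution and a super-solution in the moving frame. They have the same transverse factor, so they are ordered on the whole half-space $\{x_1<0\}$, although the cross section is unbounded. The least solution above $\ep\varphi$ in this half-space is monotone, because it lies below its own translates. As $\ep\to0$, the super-solution pushes its transition zone away from the boundary, and a front is left in the limit.

The one-dimensional form of this scheme is known. The closest argument is that of Al Haj and Monneau \cite[Proposition 3.2]{AM} for discrete equations. They take the least solution above the constant $\ep$ on a half-line, deduce monotonicity from minimality, translate, and let $\ep\to0$. Half-line problems with small boundary data were used earlier by Coville and Dupaigne \cite{CD}. Our lower bound on the speed adapts the averaged Riccati substitution of oscillation theory (Noussair and Swanson \cite{NS}), combined with Picone's completion of the square. Lemma \ref{comp} is a form of the classical scaling argument for sublinear problems, which goes back to Krasnosel'skii; see also \cite{B}. The contribution of this paper is to fit these devices to \eqref{EP} so that they replace all the steps listed above. The proof quotes only textbook linear theory.

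\medskip

The hypotheses are those of \cite{BC}. The function $g$ is continuous on $\R^{N-1}$, with
$$
g(0)=0,\qquad g(y)>0\ \text{ for }y\neq0,\qquad \lim_{|y|\to\infty}g(y)=+\infty .
$$
The function $f\in C^1(\R)$ is of Fisher-KPP type:
$$
f(0)=f(1)=0,\qquad f\leq0\ \text{ on }[1,+\infty),\qquad \frac{f(s)}{s}\ \text{ is decreasing on }(0,1].
$$
As in \cite{BC}, decreasing is meant strictly. Thus $f'(0)>0$ and
\begin{equation}\label{KPP}
f(s)\leq f'(0)s\qquad\text{for all }s\geq0 .
\end{equation}

\begin{notation}
Solutions of the non-linear equations are always non-negative and bounded. Since $g$ is merely continuous, elliptic equations and inequalities are understood almost everywhere, for functions in $W^{2,q}_{\rm loc}$ for all $q<\infty$. Such solutions are classical if $g$ is locally H\"older continuous. Integrals are over $\R^{N-1}$, and
\begin{gather*}
Q_\alpha(\psi)=\int|\nabla\psi|^2+\big(\alpha g-f'(0)\big)\psi^2,\\
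\la=\inf\Big\{Q_\alpha(\psi):\ \psi\in C_c^\infty(\R^{N-1}),\ \int\psi^2=1\Big\}.
\end{gather*}
\end{notation}

An \emph{asymptotic profile}, or simply a profile, is a solution of
\begin{equation}\label{PA}
-\Delta V+\alpha g(y)V=f(V)\qquad\text{in }\R^{N-1}.
\end{equation}
A \emph{traveling front} of speed $c$ is a solution $U(x_1-ct,y)$ of \eqref{EP} whose limits $U(\pm\infty,\cdot)$ exist uniformly and are different. The equation for $U$ is
\begin{equation}\label{FP}
\LL U:=-\Delta U-c\,\partial_1U+\alpha g(y)U=f(U).
\end{equation}
One of the two limits will turn out to be $0$. The change $(x_1,c)\mapsto(-x_1,-c)$ exchanges them, and we follow \cite{BC} in orienting fronts by $U(+\infty,\cdot)=0$.

The main result is Theorem 1.1 of \cite{BC}. We include in the statement the further information on the speed and the fronts obtained in the body of that paper.

\begin{theorem}\label{main}
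There is $\alpha_0\in(0,+\infty)$ such that $\la<0$ exactly when $\alpha<\alpha_0$, and the following holds.
\begin{itemize}
\item If $\alpha\geq\alpha_0$, the only profile is $0$, and \eqref{EP} has no traveling front.
\item If $\alpha<\alpha_0$, there is exactly one non-zero profile $V$. A traveling front of speed $c\in\R$ exists if and only if
$$
c\geq c_*:=2\sqrt{-\la}.
$$
It connects $V$ to $0$, and it can be chosen with $0<U<V$ and $\partial_1U<0$.
\end{itemize}
\end{theorem}

As a complement we also derive the companion result on the Cauchy problem \cite[Theorem 1.2]{BC}. For this we follow the classical method of Aronson and Weinberger \cite{AW}.

\begin{theorem}\label{spread}
Let $u$ be the solution of \eqref{EP} for $t>0$ with initial datum $u_0\in L^\infty(\R^N)$, $u_0\geq0$.
\begin{itemize}
\item If $\alpha\geq\alpha_0$, then $u(t,\cdot)\to0$ uniformly as $t\to+\infty$.
\item If $\alpha<\alpha_0$ and $u_0\not\equiv0$ is continuous with compact support, then, as $t\to+\infty$,
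$$
\sup_{|x_1|\geq ct}u(t,x)\to0\ \text{ if }c>c_*,\qquad
\sup_{|x_1|\leq ct}|u(t,x)-V(y)|\to0\ \text{ if }0\leq c<c_*.
$$
\end{itemize}
\end{theorem}

The results of \cite{BC} on non-linearities that are not of Fisher-KPP type are not considered here.

Section \ref{prelim} lists the linear tools. Section \ref{profiles} defines $\alpha_0$ and shows that there is at most one non-zero profile. Section \ref{fronts} completes the proof of Theorem \ref{main}. Section \ref{cauchy}, on which nothing else depends, proves Theorem \ref{spread}.

\section{Preliminary facts}\label{prelim}

Let $P=-\Delta-c\,\partial_1+b$ with $b$ locally bounded, and let $q>N$. We use three standard facts \cite[Theorems 9.1, 9.15, 9.6 and 9.11]{GT}.
\begin{itemize}
\item \emph{Weak maximum principle and solvability.} Let $b\geq0$. If $Pw\geq0$ in a bounded open set, and $w$ is continuous up to the boundary and non-negative there, then $w\geq0$. In a ball, the Dirichlet problem for $P$ with right-hand side in $L^q$ and boundary datum in $W^{2,q}$ has a unique solution in $W^{2,q}$.
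\item \emph{Strong maximum principle.} If $w\geq0$ and $Pw\geq0$ in a connected open set, then $w>0$ or $w\equiv0$.
\item \emph{Interior estimates.} Local bounds on $w$ and $Pw$ give local $W^{2,q}$ bounds on $w$. Hence a uniformly bounded sequence of solutions of \eqref{FP} has a subsequence converging in $C^1_{\rm loc}$ to a solution.
\end{itemize}
Apply the last fact to the translates in $x_1$ of a solution of \eqref{FP}. It shows that if this solution has a pointwise limit as $x_1\to-\infty$ or $x_1\to+\infty$, then \emph{the limit is a profile, and the convergence is locally uniform in $y$}.

\begin{lemma}\label{decay}
Every profile $V$ tends to $0$ at infinity and satisfies $V\leq1$.
\end{lemma}

\begin{proof}
Let $M=\sup V$, $\delta>0$ and $z(y)=\delta+M|y-y_0|^2$. If $|y_0|$ is large, then in the unit ball centered at $y_0$
$$
-\Delta z+\alpha gz\geq\alpha\delta g-2(N-1)M\geq\max_{[0,1]}f\geq-\Delta V+\alpha gV .
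$$
Since $z\geq V$ on the boundary of this ball, $V(y_0)\leq z(y_0)=\delta$. This proves the first claim. The open set $\{V>1\}$ is therefore bounded. The function $V$ is subharmonic in this set and equals $1$ on its boundary, so the set is empty.
\end{proof}

\section{Asymptotic profiles}\label{profiles}

\subsection{Sign of the principal eigenvalue}

We first recall why there is a function $\varphi$ on $\R^{N-1}$ with
\begin{equation}\label{phi}
-\Delta\varphi+\alpha g\varphi=\big(f'(0)+\la\big)\varphi,\qquad 0<\varphi\leq1 .
\end{equation}
The space $\{\psi\in H^1:\sqrt g\,\psi\in L^2\}$ contains $C_c^\infty$ densely. It embeds compactly in $L^2$, by Rellich's theorem and because $g\to+\infty$. So $\la$ is attained in this space by some $\varphi\geq0$. This function solves the equation in \eqref{phi}, and it is positive by the strong maximum principle. It lies in $L^2$ and is subharmonic outside a compact set, so it is bounded by the mean value inequality. We divide it by its supremum.

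\begin{proposition}\label{threshold}
There is $\alpha_0\in(0,+\infty)$ such that $\{\alpha>0:\la<0\}=(0,\alpha_0)$.
\end{proposition}

\begin{proof}
The set in question is the union over $\psi\in C_c^\infty$ of the sets $\{\alpha>0:Q_\alpha(\psi)<0\}$. Each of these is empty or an open interval starting at $0$. One of them is non-empty, since by dilation we can arrange $\int|\nabla\psi|^2<f'(0)\int\psi^2$.

To see that the union is bounded, fix $m>f'(0)$. As in the usual proof of Hardy's inequality, expand $\int(\partial_{y_1}\psi+m\psi\sin y_1)^2\geq0$ and integrate by parts. This gives
$$
Q_\alpha(\psi)\geq\int\Big(\alpha g+\big[m\cos y_1-m^2\sin^2y_1-f'(0)\big]\Big)\psi^2 .
$$
The bracket is bounded, and it is positive in a neighborhood of $y=0$. Outside this neighborhood $g$ has a positive lower bound. Hence $Q_\alpha\geq0$ for large $\alpha$.
\end{proof}

\subsection{Uniqueness and non-existence of non-zero profiles}

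\begin{lemma}\label{comp}
Let $V$ be a profile, and let $W>0$ satisfy $-\Delta W+\alpha gW\geq f(W)$ in $\R^{N-1}$. Then $V\leq W$.
\end{lemma}

\begin{proof}
The set $S=\{\alpha g\leq f'(0)\}$ is compact. Put
$$
\tau=\max\Big(1,\ \max_S\frac VW\Big),\qquad z=V-\tau W,
$$
so that $z\leq0$ on $S$. Suppose that $V>W$ somewhere. Then $z$ attains a non-negative maximum at a point $y_0$ where $V>W$. Indeed, if $z$ is positive somewhere, this follows from $z\leq V$ and Lemma \ref{decay}. If $z\leq0$ everywhere, then $\tau>1$, and $z$ vanishes at a point of $S$.

Write $r(s)=f(s)/s$. Near $y_0$,
\begin{align*}
\Delta z&\geq\big(\alpha g-r(V)\big)V-\tau\big(\alpha g-r(W)\big)W\\
&=\big(\alpha g-r(V)\big)z+\tau W\big(r(W)-r(V)\big).
\end{align*}
At $y_0$ the first term of the last line is non-negative: either $y_0\in S$ and $z(y_0)=0$, or $y_0\notin S$ and both factors are non-negative. The second term is positive, because $W(y_0)<V(y_0)\leq1$. Both terms are continuous, so $\Delta z>0$ near the maximum point $y_0$. This contradicts the strong maximum principle.
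\end{proof}

\begin{corollary}\label{unique}
There is at most one non-zero profile. If $\alpha\geq\alpha_0$ there is none, and there is no traveling front.
\end{corollary}

\begin{proof}
Non-zero profiles are positive by the strong maximum principle, so by Lemma \ref{comp} any two of them are equal. If $\alpha\geq\alpha_0$, then $\la\geq0$. By \eqref{phi} and \eqref{KPP}, the lemma then applies with $W=\ep\varphi$ for every $\ep>0$, so every profile vanishes. A front would have two different profiles as its limits.
\end{proof}

\section{Traveling fronts}\label{fronts}

In this section $\alpha<\alpha_0$, so that $\la=-c_*^2/4<0$. The existence of a non-zero profile will come out of the construction.

\subsection{Problem on a half-space}

Fix $c\geq c_*$ and let $\Omega=\{x\in\R^N:x_1<0\}$.

\begin{proposition}\label{half}
For every small $\ep>0$, equation \eqref{FP} has a solution $u_\ep$ in $\Omega$ which is non-increasing in $x_1$ and satisfies
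\begin{equation}\label{bounds}
\ep\varphi(y)\leq u_\ep(x_1,y)\leq\min\big(1,\ \ep e^{-cx_1/2}\varphi(y)\big).
\end{equation}
\end{proposition}

\begin{proof}
The statement involves only the values of $f$ on $[0,1]$, so we may set $f=0$ on $[1,+\infty)$. Choose $K>0$ such that $f(s)+Ks$ is non-decreasing on $[0,+\infty)$. Since $\la<0$ and $\varphi\leq1$, we have for small $\ep\in(0,1)$
$$
\LL(\ep\varphi)=\big(f'(0)+\la\big)\ep\varphi\leq f(\ep\varphi).
$$
Call $w$ a \emph{barrier} if $w\geq\ep\varphi$ and $\LL w\geq f(w)$ in $\Omega$. The constant $1$ is a barrier. So is $w=\ep e^{-cx_1/2}\varphi$, because $e^{-cx_1/2}\geq1$ in $\Omega$ and
\begin{equation}\label{super}
\LL w=\Big(f'(0)+\frac{c^2-c_*^2}{4}\Big)w\geq f(w).
\end{equation}

Monotone iteration gives a solution $u_\ep\geq\ep\varphi$ in $\Omega$ that lies below every barrier. Indeed, in a ball $D$ with $\overline D\subset\Omega$, set $v_0=\ep\varphi$ and solve
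$$
(\LL+K)v_{j+1}=f(v_j)+Kv_j\ \text{ in }D,\qquad v_{j+1}=\ep\varphi\ \text{ on }\partial D .
$$
By induction and the weak maximum principle, $\ep\varphi\leq v_j\leq v_{j+1}\leq w$ for every barrier $w$. So the $v_j$ converge to a solution in $D$ with the same bounds. Exhaust $\Omega$ by such balls, and let $u_\ep$ be the limit of a subsequence of these solutions.

The two barriers above give \eqref{bounds}. For $h>0$, the translate $u_\ep(x_1-h,y)$ is also a barrier. Hence $u_\ep(x_1,y)\leq u_\ep(x_1-h,y)$.
\end{proof}

The limit $u_\ep(-\infty,\cdot)$ is a profile and is at least $\ep\varphi$. Thus a non-zero profile $V$ exists. By Corollary \ref{unique} it does not depend on $\ep$.

\subsection{Passing to a front on $\R^N$ for $c\geq c_*$}

Let $\theta=V(0)/2$ and take $\ep<\theta$. The function $u_\ep(\cdot,0)$ tends to $2\theta$ at $-\infty$, and by \eqref{bounds} it is less than $\theta$ near $x_1=0$. So $u_\ep(s_\ep,0)=\theta$ for some $s_\ep<0$. By \eqref{bounds} again, $\theta\leq\ep e^{-cs_\ep/2}$, so $s_\ep\to-\infty$ as $\ep\to0$.

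The functions $u_\ep(x_1+s_\ep,y)$ are therefore defined on half-spaces that exhaust $\R^N$. Along a sequence $\ep\to0$ they converge to a solution $U$ of \eqref{FP} in $\R^N$ with
$$
0\leq U\leq V,\qquad \partial_1U\leq0,\qquad U(0,0)=\theta .
$$
Each limit $U(\pm\infty,\cdot)$ is a profile, hence is $0$ or $V$. Since $0<\theta<V(0)$, we get $U(-\infty,\cdot)=V$ and $U(+\infty,\cdot)=0$. The convergence is locally uniform in $y$. It is uniform because $0\leq U\leq V$ and $V$ tends to $0$ at infinity. So $U$ is a traveling front of speed $c$.

Differentiating \eqref{FP} in $x_1$ gives $(\LL-f'(U))\,\partial_1U=0$. As $\partial_1U\not\equiv0$, the strong maximum principle yields $\partial_1U<0$, and therefore $0<U<V$.

\subsection{Non-existence of fronts for $c<c_*$}

\begin{proposition}\label{slow}
If $c<c_*$, no positive solution $U$ of \eqref{FP} in $\R^N$ tends to $0$ as $x_1\to+\infty$, locally uniformly in $y$.
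\end{proposition}

\begin{proof}
Choose $k$ with $\max(c,0)^2/4<k<-\la$. Then there is $\kappa>0$ such that
\begin{equation}\label{poly}
s^2-cs+k\geq\kappa(1+s^2)\qquad\text{for all }s\geq0 .
\end{equation}
By the definition of $\la$, there is $\psi\in C_c^\infty(\R^{N-1})$ with $\int\psi^2=1$ and $-Q_\alpha(\psi)>k$.

Suppose that $U$ exists. The function $v=-\log U$ satisfies
$$
\Delta v=|\nabla v|^2-c\,\partial_1v+\frac{f(U)}U-\alpha g .
$$
Define the locally absolutely continuous function
$$
p(x_1)=\int\psi(y)^2\,\partial_1v(x_1,y)\,dy .
$$
Multiply the equation for $v$ by $\psi^2$ and integrate by parts in $y$. For almost every $x_1$ this gives
$$
p'=\int\psi^2(\partial_1v)^2-cp+\int|\psi\nabla_yv+\nabla\psi|^2-Q_\alpha(\psi)-\int\Big(f'(0)-\frac{f(U)}U\Big)\psi^2 .
$$
The first integral is at least $p^2$ by the Cauchy--Schwarz inequality. The last one tends to $0$ as $x_1\to+\infty$. Hence, for some $X$,
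$$
p'\geq p^2-cp+k\qquad\text{a.e. on }(X,+\infty).
$$
Now $p$ is the derivative of $\int\psi^2v\,dy$, which tends to $+\infty$. So $p(X')>0$ for some $X'>X$. By \eqref{poly}, $p$ increases as long as it is positive, so it stays positive on $(X',+\infty)$. There \eqref{poly} gives $(\arctan p)'\geq\kappa$, which is impossible since $\arctan$ is bounded.
\end{proof}

A traveling front is positive by the strong maximum principle, so Proposition \ref{slow} excludes every speed $c<c_*$. This completes the proof of Theorem \ref{main}.

\section{Asymptotic speed of spreading}\label{cauchy}

We now prove Theorem \ref{spread}, using the parabolic versions of the facts of Section \ref{prelim} \cite{L}. Let $M=\max(1,\|u_0\|_\infty)$, and let $K$ be the Lipschitz constant of $f$ on $[0,M]$. A solution with $0\leq u\leq M$ is obtained as a limit of Dirichlet problems in large balls. Comparison, and hence uniqueness, hold in $\R^N$ although $g$ is unbounded. Indeed, since $g\geq0$, the positive part of the difference between a sub-solution with values in $[0,M]$ and a non-negative super-solution is a bounded sub-solution of $\partial_t-\Delta-K$.

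\subsection{Upper bound, and extinction for $\alpha\geq\alpha_0$}

Set $V=0$ if $\alpha\geq\alpha_0$. Let $\overline u(t,y)$ be the solution with initial datum $M$. It lies above $u$ and $V$, and it is non-increasing in $t$. So it converges locally uniformly to a profile, which must be $V$.

Repeat the proof of Lemma \ref{decay} with $z=\delta+M(|y-y_0|^2+1-t)$ for $0\leq t\leq1$. It shows that $\overline u(1,y)\to0$ as $|y|\to\infty$. Since $V\leq\overline u(t,\cdot)\leq\overline u(1,\cdot)$ for $t\geq1$, we obtain
\begin{equation}\label{upper}
u\leq\overline u,\qquad \overline u(t,\cdot)\to V\ \text{ uniformly as }t\to+\infty .
\end{equation}
For $\alpha\geq\alpha_0$ this is the extinction statement.

\subsection{Spreading for $\alpha<\alpha_0$}

By \eqref{super} with $c=c_*$, the two functions $Ce^{-c_*(\pm x_1-c_*t)/2}\varphi(y)$ are super-solutions of \eqref{EP}. For large $C$ they lie above $u_0$ at $t=0$, hence above $u$ at all times. This settles the case $c>c_*$.

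Now let $0\leq c<c'<c_*$. By the definition of $\la$, there is a ball $B\subset\R^{N-1}$ in which the principal Dirichlet eigenvalue $\lambda_B$ of $-\Delta+\alpha g-f'(0)$ is less than $-c'^2/4$. Let $\varphi_B$ be a positive eigenfunction, extended by $0$. Choose $\omega>0$ with $\lambda_B+c'^2/4+\omega^2<0$. For $|s|\leq c'$, put $\xi=x_1-st$ and
$$
w_s=\eta\,e^{-s\xi/2}\cos(\omega\xi)\,\varphi_B(y)\qquad\text{for }|\xi|<\frac{\pi}{2\omega},\ y\in B .
$$
If $\eta>0$ is small, independently of $s$, then
$$
(\partial_t-\Delta+\alpha g)w_s=\Big(f'(0)+\lambda_B+\frac{s^2}4+\omega^2\Big)w_s\leq f(w_s),
$$
and also $w_s(0,\cdot)\leq u(1,\cdot)$, since $u(1,\cdot)>0$. As $w_s$ vanishes on the boundary of its moving domain, comparison gives $w_s(t,\cdot)\leq u(t+1,\cdot)$. Taking $s=x_1/t$, we find
\begin{equation}\label{lower}
u(t+1,x_1,y)\geq\eta\varphi_B(y)\qquad\text{for }t>0,\ |x_1|\leq c't .
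\end{equation}

Let $\underline u(t,y)$ be the solution with initial datum $\eta\varphi_B$. This datum is a sub-solution in $B$ and vanishes outside, so $\underline u\geq\eta\varphi_B$ at all times. Hence $\underline u$ is non-decreasing in $t$, and it converges to a non-zero profile, that is, to $V$.

Take any $t_n\to+\infty$ and $|a_n|\leq ct_n$. A subsequence of $u(t+t_n,x_1+a_n,y)$ converges locally uniformly to a solution $u_\infty$ of \eqref{EP} defined for all $t\in\R$. By \eqref{upper} and \eqref{lower}, $\eta\varphi_B\leq u_\infty\leq V$ everywhere. Comparison from time $-T$ gives $u_\infty(0,0,y)\geq\underline u(T,y)$ for all $T>0$, so $u_\infty(0,0,\cdot)=V$. Thus $u(t_n,a_n,\cdot)\to V$ locally uniformly. The convergence is uniform, because both functions lie between $0$ and $\overline u(1,\cdot)$, which tends to $0$ at infinity. Since the sequences were arbitrary, Theorem \ref{spread} follows.

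\begin{thebibliography}{99}

\bibitem{AM} M. Al Haj and R. Monneau, \emph{Velocity diagram of traveling waves for discrete reaction-diffusion equations}, arXiv:2209.04637.

\bibitem{ACR} M. Alfaro, J. Coville and G. Raoul, \emph{Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait}, Comm. Partial Differential Equations 38 (2013), 2126--2154; arXiv:1211.3228.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

\bibitem{B} H. Berestycki, \emph{Le nombre de solutions de certains probl\`emes semi-lin\'eaires elliptiques}, J. Funct. Anal. 40 (1981), 1--29.

\bibitem{BC} H. Berestycki and G. Chapuisat, \emph{Traveling fronts guided by the environment for reaction-diffusion equations}, Netw. Heterog. Media 8 (2013), 79--114; arXiv:1206.6575.

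\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{Travelling fronts in cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 497--572.

\bibitem{CD} J. Coville and L. Dupaigne, \emph{On a non-local equation arising in population dynamics}, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 727--755.

\bibitem{DD} L. Deng and A. Ducrot, \emph{Existence of multi-dimensional pulsating fronts for KPP equations: a new formulation approach}, arXiv:2302.07553.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{L} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{NS} E. S. Noussair and C. A. Swanson, \emph{Oscillation of semilinear elliptic inequalities by Riccati transformations}, Canad. J. Math. 32 (1980), 908--923.

\end{thebibliography}

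\end{document}
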